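\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\per}{\operatorname{per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Characterization of polystochastic matrices of arbitrary order\\ with vanishing permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonnegative multidimensional matrix is polystochastic if all its line sums are $1$. For every order $n\ge4$, we characterize the polystochastic matrices of large dimension whose permanent is small compared with the number of diagonals. After a small part of the weight is deleted, all diagonals of such a matrix are excluded by counting sums in abelian groups whose orders divide $n$, and only a bounded number of directions are exceptional. We deduce the conjectures of Wanless and Taranenko, with a lower bound of the best possible order of magnitude, for all symmetric polystochastic matrices and all completely reducible latin hypercubes of any order and large dimension.
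\end{abstract}

Keywords: polystochastic matrix, permanent, latin hypercube, transversal, sumset, tiling, influence.

MSC[2020] 15B51, 15A15, 05B15, 05D15, 11B30

\section{Introduction}

Put $I_n=\{0,\dots,n-1\}$. An array $A=(a_\alpha)_{\alpha\in I_n^d}$ of real numbers is a \emph{$d$-dimensional matrix of order $n$}, and the $d$ positions of an index are its \emph{directions}. Fixing the values in some directions gives a \emph{plane}. Planes of dimensions $1$ and $d-1$ are \emph{lines} and \emph{hyperplanes}. A nonnegative matrix with all line sums equal to $1$ is \emph{polystochastic}. A \emph{diagonal} consists of $n$ indices, any two of which differ in every direction. There are $(n!)^{d-1}$ diagonals, and the \emph{permanent} $\per A$ is obtained by multiplying the entries along each of them and adding the results.

Polystochastic $(0,1)$-matrices of dimension $d$ are the graphs of latin hypercubes of dimension $d-1$, and their permanents count transversals. The basic example is the matrix $\mathcal M_n^d$ supported on the solutions of $\alpha_1+\dots+\alpha_d\equiv0\pmod n$. Adding this equation over a diagonal shows that $\per\mathcal M_n^d=0$ for even $n$ and odd $d$. This argument is known as the Delta lemma~\cite{Wan}. Child and Wanless~\cite{ChW} showed that it survives changes in a few hyperplanes. No zero permanent is expected for the other parities.

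\begin{conjecture}[Taranenko~\cite{T16}; Wanless~\cite{Wan} for $(0,1)$-matrices]\label{conj}
If $n$ is odd or $d$ is even, then every $d$-dimensional polystochastic matrix of order $n$ has a positive permanent.
\end{conjecture}

For $d=2$ this is the Birkhoff theorem. For $d=3$ it contains Ryser's conjecture; see~\cite{Mont}. In arbitrary dimension, progress has been made one order at a time. The conjecture holds for $n\le3$~\cite{T16}, and for latin hypercubes of orders $4$ and $5$~\cite{T18,PPV}. Perezhogin, Potapov, Taranenko and Vladimirov~\cite{PPTV} found, with the help of a computer, all polystochastic matrices of order $4$ with zero permanent. These are the matrices $\mathcal M_4^d$ with odd $d$ and their modifications in two hyperplanes, so in order $4$ the Delta lemma is the only obstruction.

For general $n$, the known results concern special constructions. Taranenko proved that completely reducible latin hypercubes of odd dimension have transversals~\cite{T18}, and found the asymptotic number of transversals in iterated quasigroups~\cite{Titer}.

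Here we prove that, for every order, the Delta lemma is asymptotically the only obstruction in large dimension (Theorem~\ref{main}). This holds for all matrices whose permanent is a small fraction of $(n!)^{d-1}$, not only for those with zero permanent. We then obtain Conjecture~\ref{conj} in large dimension for three classes of matrices of any order (Theorem~\ref{classes}). We do not prove the conjecture in full: obstructions with at least three exceptional directions remain to be excluded. The proof uses no computation, and its constants are ineffective.

\section{Definitions, known results, and the plan of the proof}

\subsection{Planes and sum obstructions}

The \emph{weight} of a matrix is the sum of its entries, so a polystochastic matrix has weight $n^{d-1}$. To \emph{delete} an entry is to replace it by zero.

Let $H$ be a finite abelian group. A map $I_n\to H$ is \emph{balanced} if it takes every value equally often. In this case $|H|$ divides $n$, and the sum of the values is $s_H=\frac n{|H|}\sum_{h\in H}h$. Note that $2s_H=0$, and that $s_H=0$ for odd $n$.

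Let $A_1,\dots,A_n$ be matrices with the same set $T$ of directions. They have a \emph{sum obstruction} if there are a group $H$ and balanced maps $\sigma_j:I_n\to H$, $j\in T$, such that
\[
|T|\,s_H\notin B_1+\dots+B_n,\qquad\text{where }B_i=\Big\{\sum_{j\in T}\sigma_j(\alpha_j):\alpha\in\supp A_i\Big\}.
\]
Then no diagonal $\alpha^1,\dots,\alpha^n$ has $\alpha^i\in\supp A_i$ for all $i$. The condition holds trivially if some $A_i$ is zero.

For a set $J$ of directions and $y\in I_n^J$, let $A^y$ be the plane with the values $y$ in the directions $J$. The planes $A^{y^1},\dots,A^{y^n}$ are \emph{diagonally located} if $y^1,\dots,y^n$ is a diagonal of $I_n^J$. For $J=\emptyset$ they are $n$ copies of $A$. We call $A$ \emph{$J$-obstructed} if every such tuple of planes has a sum obstruction. A $J$-obstructed matrix has zero permanent. The matrices found in~\cite{PPTV} are $J$-obstructed with $|J|\le1$.

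A \emph{symmetry} of $A$ is a permutation of the directions, combined with permutations of parallel hyperplanes, that preserves $A$. A latin hypercube is \emph{completely reducible} if it is a repetition-free composition of binary quasigroups.

\subsection{Sumsets and correlations}

For a subset $X$ of an abelian group, put $\Stab X=\{h:X+h=X\}$. The set $X$ is \emph{aperiodic} if $\Stab X=\{0\}$. Every summand of an aperiodic sumset is aperiodic. We write $\mu$ for the Haar probability measure of a compact abelian group, and $\mathbb T$ for the circle of length $1$.

\begin{theorem}[Kneser, see~\cite{Kn}]
If a sum of nonempty sets $B_1,\dots,B_r$ in a finite abelian group is aperiodic, then it has at least $1+\sum_i(|B_i|-1)$ elements. In a compact abelian group, if the inner measure of $X+Y$ is less than $\mu(X)+\mu(Y)$, then $X+Y$ is invariant under an open subgroup.
\end{theorem}

The next statement follows from \cite[Theorem 1.3]{Gr}. Its cases (P) and (E) both give (a).

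\begin{theorem}[Griesmer]\label{gries}
Let $X,Y$ be compact sets of positive measure in a compact abelian group $G$, with $\mu(X+Y)=\mu(X)+\mu(Y)$. Then one of the following holds for some open subgroup $K$.
\begin{enumerate}
\item[(a)] Up to a null set, $X+Y$ is $K$-invariant.
\item[(b)] $K\ne G$, and $X$ has full measure in all the cosets of $K$ that it meets, with at most one exception.
\item[(c)] $X$ lies in a coset of $K$ and, up to a null set, is a translate of the preimage of an arc under a continuous epimorphism $K\to\mathbb T$.
\end{enumerate}
\end{theorem}

A \emph{random diagonal} $(x^1,\dots,x^n)$ is obtained by choosing the permutations $(x^1_j,\dots,x^n_j)$ uniformly and independently in all directions $j$. We call $x^i$ its $i$th \emph{row}. A function on $I_n^d$ has \emph{degree} at most $D$ if it is a sum of functions of at most $D$ variables. Such functions satisfy the hypercontractive inequality $\|q\|_4\le C(n,D)\|q\|_2$~\cite{OD}. Let $\E_j$ and $\E_R$ denote averaging over a direction $j$ and over a set $R$ of directions. The \emph{influence} of $j$ on $g$ is $\Inf_jg=\|g-\E_jg\|_2^2$. A \emph{product function} is a function $P(x)=\prod_jp_j(x_j)$ with $|p_j|\equiv1$.

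We need two analytic theorems, which we state for random diagonals. In both, $n\ge3$ and the constants do not depend on $d$.

\begin{theorem}[Bhangale, Khot, Liu, Minzer {\cite[Theorem 1]{BKLM}}]\label{inv}
For every $\eta>0$ there are $D$ and $\eta'>0$ with the following property. If $|g_i|\le1$ and $|\E\prod_{i=1}^ng_i(x^i)|\ge\eta$, then $|\langle g_1,Pq\rangle|\ge\eta'$ for a product function $P$ and a function $q$ of degree at most $D$ with $\|q\|_2\le1$.
\end{theorem}

\begin{theorem}[Mossel~\cite{Mos}; H\k{a}z\l{}a, Holenstein, Mossel {\cite[Theorem 3.3]{HHM}}]\label{hit}
For every $c>0$ there are $\kappa(c)>0$ and $\eta>0$ with the following property. If sets $W_1,\dots,W_{n-1}\subseteq I_n^d$ have density at least $c$ and their indicators have all influences at most $\eta$, then $\Pr(x^i\in W_i\text{ for all }i<n)\ge\kappa(c)$.
\end{theorem}

The first theorem applies because the triple $(x^1_j,x^2_j,(x^3_j,\dots,x^n_j))$ is pairwise connected. The second applies because the bipartite graph joining an element of $I_n$ to the injective $(n-2)$-tuples avoiding it is connected. Theorem~\ref{hit} fails for $n$ sets.

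\subsection{Main results and plan of the proof}

\begin{theorem}\label{main}
For every $n\ge4$ and $\varepsilon>0$ there are $k$ and $\gamma>0$ such that the following holds. Let $A$ be a polystochastic matrix of order $n$ and dimension $d\ge k$ with $\per A\le\gamma(n!)^{d-1}$. Then one can delete entries of total weight at most $\varepsilon n^{d-1}$ from $A$ and obtain a $J$-obstructed matrix with $|J|\le k$.
\end{theorem}

The converse is immediate. Every index lies on $((n-1)!)^{d-1}$ diagonals, so such a deletion forces $\per A\le\varepsilon(n!)^{d-1}$.

\begin{theorem}\label{classes}
For every $n\ge4$ and $0<\eta<1$ there are $k$ and $c>0$ such that the following holds. Let $A$ be a polystochastic matrix of order $n$ and dimension $d\ge k$, where $n$ is odd or $d$ is even. Then $\per A\ge c\,(n!)^{d-1}$ in each of these cases.
\begin{enumerate}
\item All directions, except at most two, lie in orbits of length at least $k$ under the symmetries of $A$.
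\item $A$ is the graph of a completely reducible latin hypercube.
\item No plane of codimension at most $k$ has more than $1-\eta$ of its weight on the solutions of one equation $\sum_j\sigma_j(\alpha_j)=h$, where the $\sigma_j$ are balanced maps to a nontrivial abelian group.
\end{enumerate}
\end{theorem}

The first case includes all symmetric or cyclically invariant matrices and all commutative multiary quasigroups. For prime $n$, the third case covers every matrix that has no plane of bounded codimension close to a relabelled copy of $\mathcal M_n^{d'}$.

The proof of Theorem~\ref{main} has three steps. Section~\ref{sec-til} is purely additive. It shows that a sum of $n$ fractional tiles can miss a point only because of a quotient whose order divides $n$, or because of a circle. In Section~\ref{sec-red} we turn a limit of counterexamples into a family of fractional tiles on a compact group and exclude the circle. These tiles may still depend on many directions at once, as a majority function does. Section~\ref{sec-dif} removes this dependence, and Section~\ref{sec-fin} completes the proofs.

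The decomposition in Section~\ref{sec-red} is a limit form of arithmetic regularity. A related regularity lemma appears in~\cite{BKLM2}. The counting result there requires constant tuples in the support and no embedding into $\mathbb Z$, and both conditions fail for diagonals. Approximation by boundedly many directions has a precedent in the work of Dinur, Friedgut and Regev on graph powers~\cite{DFR}.

\section{Sums of tiling functions}\label{sec-til}

From now on $n\ge4$. In this section $G$ is a compact metrizable abelian group, possibly finite, and $\mathfrak S$ is a nonempty family of $n$-element multisets in $G$. We assume that
\begin{equation}\label{gen}
\text{no proper open subgroup contains } S-S \text{ for all } S\in\mathfrak S.
\end{equation}
A \emph{tiling function} is a measurable $F\ge0$ such that $\sum_{s\in S}F(h+s)=1$ almost everywhere, for each $S\in\mathfrak S$. Thus $F\le1$ and $\int F=1/n$. We call the multisets $h+S$ \emph{lines}. In Fourier terms, the coefficient of $F$ at $\chi\ne1$ must vanish whenever $\sum_{s\in S}\chi(s)\ne0$. Hence $F(-h)$ is also a tiling function.

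For an open subgroup $K$, averaging over cosets gives a tiling function $F^K$ on $G/K$. We denote its support by $B^K(F)$. We call $K$ \emph{balanced} if every $S\in\mathfrak S$ is equidistributed modulo $K$. The index of such a subgroup divides $n$.

\subsection{Finite groups}

Let $|G|=N<\infty$ and $m=N/n$. A set $B$ is a \emph{tile} if its indicator is a tiling function. Then $|B|=m$, and for each $S\in\mathfrak S$ the sets $B+s$, $s\in S$, partition $G$. In particular, $S$ has no repeated points and $(B-B)\cap(S-S)=\{0\}$.

\begin{lemma}\label{small}
Let $B$ be the support of a tiling function $F$, with $|B|<m+1$. Then either $B$ is a tile, or $|B|=1$ and the zero subgroup is balanced.
\end{lemma}

\begin{proof}
The case $|B|=1$ is clear, so let $|B|\ge2$. Since $\sum_{b\in B}(1-F(b))<1$, any two nonzero values of $F$ have sum greater than $1$. So no line contains two different points of $B$. Some value exceeds $1/2$, so no $S$ has a repeated point. Hence $F=1$ on $B$.
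\end{proof}

\begin{lemma}\label{pair}
Let $B,D$ be tiles, $m\ge2$, and let $X=B-D$ be aperiodic with $|X|\le2m$. Then $X$ lies in a coset of a proper subgroup.
\end{lemma}

\begin{proof}
Suppose that it does not.

\begin{claim}\label{split}
Let $B=B'\sqcup B''$ and $D+h=B''\sqcup(B'+\delta)$, with $B',B''$ nonempty. Then $\Stab B'+\Stab B''$ contains no nonzero element of $S-S$, for any $S\in\mathfrak S$.
\end{claim}

Suppose otherwise, and translate $D$ so that $h=0$. Put $Z=B'-B''$ and $M=\Stab Z$. Then
\[
X=Z\cup(-Z-\delta)\cup(B''-B'')\cup(B'-B'-\delta).
\]
The group $M$ contains a nonzero element of $S-S$, so $B$ fills at most half of each $M$-coset. Call the nonempty intersections of $B'$ and of $B''$ with $M$-cosets \emph{pieces}. If there are $r$ pieces, then $m=(r/2-\theta)|M|$ with $\theta\ge0$.

By Kneser's theorem, $Z$ consists of at least $r-1$ cosets. The $M$-invariant set $Z\cup(-Z-\delta)$ is a proper subset of $X$, so it has fewer than $r|M|$ elements. Therefore $Z=-Z-\delta$ consists of exactly $r-1$ cosets, and
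\begin{equation}\label{rest}
0<|X\setminus Z|\le(1-2\theta)|M|.
\end{equation}
Each coset that meets $X\setminus Z$ contains one of the differences of pieces making up the last two terms of $X$. At most one piece has size less than $(1-\theta)|M|/2$. Three such cosets would thus contain more than $(1-\theta)|M|$ points of $X$, contrary to~\eqref{rest}. Writing bars for images in $G/M$, we get $|\bar X|\le r+1$. Also $|\bar B|=|\bar D|=r$, because $0\notin Z=-Z-\delta$. Finally, $|\bar G|=n(r/2-\theta)>2(r-1)$.

Let $r\ge3$. Then $\bar X\ne\bar G$, so $\bar X$ contains at least two cosets of its stabilizer $K$. If $\bar B$ or $\bar D$ lies in one $K$-coset, then $|\bar X|\ge2r$. Otherwise Kneser's theorem gives $|\bar X|\ge3|K|$ and $|\bar X|\ge2r-|K|$, whence $|\bar X|\ge3r/2$. Both bounds exceed $r+1$.

So $r=2$. Then $\bar Z=\{e\}$, $\bar\delta=-2e$ and $\bar X=\{0,e,2e\}$, where $e$ generates $\bar G$ and $|\bar G|>2$. Now $|X\setminus Z|\ge|B'|+|B''|=(1-\theta)|M|$, so $\theta=0$. Thus $B$ fills exactly half of two cosets that differ by $e$. For any $S\in\mathfrak S$, the multiplicity function $\nu$ of $\bar S$ satisfies $\nu(z)+\nu(z+e)=2$. No two points of $\bar S$ differ by $e$, because $B-B$ contains the whole coset $Z$. So $\nu$ alternates between $2$ and $0$, and every $\bar S$ lies in a coset of the proper subgroup $\langle2e\rangle$. This contradicts~\eqref{gen} and proves the claim.

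\smallskip
Let $c_S(z)$ be the number of $s\in S$ for which $D+z$ meets $B+s$, that is, $z-s\in X$. Then
\begin{equation}\label{count}
\sum_zc_S(z)=n|X|\le2N,
\end{equation}
and $c_S(z)\ge2$ unless $D+z$ equals some $B+s$. Call $h\in X$ \emph{good} if $c_S(h+s)=2$ for all $S\in\mathfrak S$ and $s\in S$.

Suppose that $h\in X$ and $c_S(h+s)=2$ for one pair $S,s$. Then $D+h\subseteq B\cup(B+\delta)$ for a nonzero $\delta\in S-S$, and $h-\delta\in X$. We call $h-\delta$ a \emph{partner} of $h$. Put $B''=B\cap(D+h)$ and $B'=B\setminus B''$, and write $(D+h)\setminus B=C+\delta$ with $C\subseteq B$. Since $D\cap(D-\delta)=\emptyset$, we have $C\subseteq B'$, and the sizes are equal. Thus
\begin{equation}\label{dec}
D+h=B''\sqcup(B'+\delta).
\end{equation}

Assume that $h$ and $h-\delta$ are both good, and take any $S\in\mathfrak S$ and $s\in S$. Applying~\eqref{dec} to $h$ and $s$, we find $s'\in S$ with $s'-s-\delta\in\Stab B'$. Applying it to $h-\delta$ and $s'$, we find $s''\in S$ with $s''-s'+\delta\in\Stab B''$. Claim~\ref{split} gives $s''=s$. So $s'-s-\delta$ stabilizes $B$ and must be zero. Hence $\delta$ lies in $\Lambda=\bigcap_{S\in\mathfrak S}\Stab S$, and
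\begin{equation}\label{lam}
D+h+\Lambda=B+\Lambda.
\end{equation}
It suffices to show that the solutions $h$ of~\eqref{lam} do not lie in a coset of a proper subgroup. Indeed, then $B+\Lambda=G$ and $|\Lambda|\ge n$. So every $S$ is a coset of $\Lambda\ne G$, contrary to~\eqref{gen}.

If $D$ is not a translate of $B$, then~\eqref{count} shows that all $h\in X$ are good, and we are done. Otherwise we may take $D=B$. Then $h=0$ satisfies~\eqref{lam}, and $c_S=1$ exactly on $S$. If $|X|<2m$, then $c_S=2$ outside $S$. So all nonzero $h\in X$ are good, as are their partners, and we are done again.

There remains the case $D=B$, $|X|=2m$. The symmetric set $X$ has even size and contains $0$, so it contains an element $\tau$ of order $2$. Put $B_0=B\cap(B+\tau)$, so that $\emptyset\ne B_0\ne B$. If $c_S(\tau+s)=2$, then~\eqref{dec} gives $\delta-\tau\in\Stab(B\setminus B_0)$. As $\tau\in\Stab B_0$, this contradicts Claim~\ref{split}. So $c_S\ge3$ on $\tau+S$, and~\eqref{count} gives $c_S=2$ outside $S\cup(\tau+S)$.

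The set $Y=B-B_0\subseteq X$ is $\tau$-invariant, so all its elements other than $0$ and $\tau$ are good. Let $h\in Y\setminus\Stab B_0$. The $\tau$-invariant set $B_0+h$ is not contained in $B$, so it meets $B+\delta$. Hence the partner $h-\delta$ lies in $Y$. It differs from $0$ and $\tau$, because $c_S(h+s)=2$. So $h$ satisfies~\eqref{lam}. Finally, $Y$ is a union of at least two cosets of $\Stab B_0$, one of which is $\Stab B_0$ itself. Therefore $Y\setminus\Stab B_0$ generates the same subgroup as $Y$, which is $G$.
\end{proof}

\begin{proposition}\label{finite}
If $B_1,\dots,B_n$ are supports of tiling functions on a finite group $G$, then the stabilizer of $B_1+\dots+B_n$ is balanced.
\end{proposition}

\begin{proof}
Passing to a quotient, assume that the sum is aperiodic and $G\ne\{0\}$. It is enough to find a singleton among the $B_i$, so suppose that there is none. Put
\[
B_I=\sum_{i\in I}B_i,\qquad e(I)=|B_I|-m|I|-1.
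\]
By Kneser's theorem, $e$ is superadditive on disjoint sets. By Lemma~\ref{small}, $e(\{i\})=-1$ if $B_i$ is a tile and $e(\{i\})\ge0$ otherwise. Since the whole sum is not $G$,
\begin{equation}\label{exc}
e(\{1,\dots,n\})\le-2.
\end{equation}
Hence there are tiles among the $B_i$, and $m\ge2$ is an integer.

Let $K$ be a proper subgroup. The whole sum has at least $n(m-1)+1>N/2$ elements, so some $B_j$ meets two cosets of $K$. If $I$ indexes $r\ge1$ tiles, each lying in one $K$-coset, then $|B_{I\cup\{j\}}|\ge2|B_I|\ge2r(m-1)+2$. That is,
\begin{equation}\label{join}
e(I\cup\{j\})\ge(r-1)(m-2)-1.
\end{equation}

Let $m=2$. If a tile has difference $g_i$, then $S+g_i=G\setminus S$ for all $S\in\mathfrak S$. If these $g_i$ generated $G$, every $S$ would be a coset of the proper subgroup formed by sums of an even number of them. So they generate a proper subgroup $K$. Taking all the tiles in~\eqref{join} contradicts~\eqref{exc}.

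Let $m\ge3$. Choose a maximal family of disjoint pairs of tiles with $e\ge0$, and let $I$ index the remaining tiles. By~\eqref{exc}, $|I|\ge2$. Any two of these tiles have a sum of size at most $2m$. Fix $i\in I$, and let $K$ be generated by $B_i-B_i$. By Lemma~\ref{pair}, $K\ne G$.

Every $B_l$ with $l\in I$ lies in one $K$-coset. Otherwise it meets at least three cosets, or it meets two and has two points in one of them. As $B_i$ is aperiodic, both cases give $|B_i+B_l|>2m$. Now~\eqref{join} yields $e(I\cup\{j\})\ge0$. The index $j$ breaks at most one chosen pair, so $e(\{1,\dots,n\})\ge-1$, a contradiction.
\end{proof}

\subsection{Compact groups}

Fix $t\in G$. Tiling functions $F_1,\dots,F_n$ are \emph{blocked} by a balanced subgroup $K$ if $t+K\notin\sum_iB^K(F_i)$. In this case the continuous function $F_1*\dots*F_n$ vanishes at $t$.

\begin{proposition}\label{compact}
If $(F_1*\dots*F_n)(t)=0$, then either the functions are blocked, or $F_1$ is the indicator of the preimage of an arc of length $1/n$ under a continuous epimorphism $G\to\mathbb T$.
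\end{proposition}

\begin{proof}
Let $D_i$ be the closed support of the measure $F_i\,d\mu$, so $\mu(D_i)\ge1/n$. For $|I|\ge2$, let $X_I$ be the open set on which the convolution of the $F_i$, $i\in I$, is positive. Then $X_{I\cup\{i\}}=X_I+D_i$ for $i\notin I$.

If $X_{\{1,\dots,n\}}$ is invariant under an open subgroup $K$, then $t+K\notin\sum_iB^K(F_i)$, and Proposition~\ref{finite} shows that the functions are blocked. Assume that it is not. Then no $X_I$ and no $F_i$ is invariant under an open subgroup. For $|I|=2$ this is true even up to null sets, since a further convolution ignores them.

The function $g=F_1*F_2$ has sum $1/n$ on every line. If $g(p)=1/n$, then $F_1$ and $F_2$ are indicators and $F_2(h)=F_1(p-h)$. Such points $p$ lie in one coset of the stabilizer of $F_1$, which is a null set. A line avoiding them has at least two points in $X_{\{1,2\}}$, counted with multiplicity. So $\mu(X_{\{1,2\}})\ge2/n$. The same holds for every pair, and Kneser's theorem gives $\mu(X_I)\ge|I|/n$.

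Since $X_I$ is disjoint from $t-\sum_{i\notin I}D_i$ and $n\ge4$, we obtain
\[
\mu(D_i)=1/n,\qquad \mu(X_{\{1,2\}})=\mu(D_1+D_2)=2/n.
\]
In particular, $F_i$ is the indicator of $D_i$. The number of points of $X_{\{1,2\}}$ on $h+S$ is lower semicontinuous in $h$ and equals $2$ almost everywhere, so it never exceeds $2$. If it were constant, $X_{\{1,2\}}$ would be both open and closed, hence invariant under an open subgroup. So a point $p$ as above exists. Thus $D_2$, and likewise every $D_i$ with $i>1$, is a translate of $-D_1$. As $\mu(X_{\{1,\dots,n-1\}})>1/2$, the set $D_1$ lies in no coset of a proper open subgroup.

Apply Theorem~\ref{gries} to $D_1,D_2$. Case (a) has been excluded. In case (b), $F_1^K$ takes the value $1$, so the points of $S$ are distinct modulo $K$. A line through the exceptional coset then shows that the value there is an integer too. So $F_1$ is $K$-invariant, which is also excluded. Hence (c) holds with $K=G$.
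\end{proof}

Let $\mathcal K(F)$ be the set of balanced $K$ for which $B^K(F)$ is aperiodic in $G/K$.

\begin{lemma}\label{few}
The set $\mathcal K(F)$ is finite. If $F_1,\dots,F_n$ are blocked, then they are blocked by a member of $\mathcal K(F_1)$.
\end{lemma}

\begin{proof}
For the second statement, enlarge $K$ to the preimage of the stabilizer of $\sum_iB^K(F_i)$.

Suppose that $\mathcal K(F)$ is infinite. The annihilators of its members have at most $n$ elements. By the sunflower lemma, there is a sequence of distinct members $K_l$ whose annihilators have a common pairwise intersection $K^\perp$. The Fourier coefficients of $F$ on $K_l^\perp\setminus K^\perp$ tend to zero, so $F^{K_l}\to F^K$ uniformly. For large $l$, the set $B^{K_l}(F)$ is then the full preimage of $B^K(F)$, and it is not aperiodic.
\end{proof}

\section{Reduction to a compact group}\label{sec-red}

Take a sequence of polystochastic matrices of order $n$ with $d\to\infty$ and $\per A/(n!)^{d-1}\to0$, and pass to an ultraproduct. We use \L o\'s's theorem, countable saturation, Loeb measure and its Fubini theorem; see~\cite{NSA}. Recall that a countable internal set is finite. We obtain an internal polystochastic matrix $A$ of infinite dimension $d$. Let $f$ be its standard part, viewed as a function on the Loeb probability space $\Omega=I_n^d$. Then
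\begin{equation}\label{zero}
\E\prod_{i=1}^nf(x^i)=0.
\end{equation}

A \emph{polynomial} is an internal function of finite degree and finite $L^2$ norm. By hypercontractivity, its standard part has the same norm up to an infinitesimal, and we identify the two. A function in $L^2(\Omega)$ is \emph{stable} if it is a limit of polynomials. It is then the limit of its truncations $g^{\le D}$ to degree $D$, whose influences do not exceed those of $g$. A stable function is \emph{diffuse} if all its influences are zero. We apply these terms to sets through their indicators. Three properties will be used.

\begin{enumerate}
\item[(S1)] The stable functions form $L^2(\mathcal B)$ for a $\sigma$-algebra $\mathcal B$, and the diffuse sets form a $\sigma$-subalgebra. Indeed, $g$ is stable if and only if $\E|g(x)-g(x')|^2\to0$ as $\rho\to0$, where $x'$ resamples each coordinate of $x$ with probability $\rho$. This property is preserved by Lipschitz operations. The operators $\E_j$ commute with $\E[\,\cdot\mid\mathcal B]$.
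\item[(S2)] A stable function has only countably many nonzero influences, because a polynomial has a finite sum of influences.
\item[(S3)] Let an internal set $J$ contain all directions that influence a stable function $g$. Then almost every restriction of $g$ obtained by fixing $x_J=y$ is diffuse. Indeed, for a polynomial $q$ with no influences outside $J$, hypercontractivity gives $\E_y\sum_{j\notin J}(\Inf_jq_y)^2\le C\sum_{j\notin J}(\Inf_jq)^2\approx0$. Now approximate $g$ by its truncations.
\end{enumerate}

Let $\mathcal P$ be the group of internal product functions, and put $v(P)=\sum_j\Var p_j$. The squared norm of $P^{\le D}$ is the probability that at most $D$ of some independent events with probabilities $\Var p_j$ occur. So $P$ is stable if $v(P)$ is finite, and is orthogonal to all stable functions otherwise. The functions with finite $v$ form a subgroup $\mathcal P_0$. It is divisible, as one sees by taking principal roots of $p_j/p_j(0)$.

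Put $u_P=\E[f\bar P\mid\mathcal B]$. The spaces $P\cdot L^2(\mathcal B)$ for different classes in $\mathcal P/\mathcal P_0$ are orthogonal, so $u_P\ne0$ for only countably many classes. Since $\mathcal P_0$ is divisible, the group generated by these classes lifts isomorphically to a subgroup $\Gamma\le\mathcal P$. Any such lift may be used below.

Let $G$ be the compact dual of the countable group $\Gamma$. Define $\sigma(x)\in G$ and $\sigma_j(a)\in G$ as the characters sending $P$ to the standard parts of $P(x)$ and $p_j(a)/p_j(0)$, respectively. The element $t=\sum_i\sigma(x^i)$ is the same for all diagonals. If $P\in\Gamma$ has finite order, then all these values are exact roots of unity. Hence, modulo any open subgroup, the maps $\sigma_j$ form an internal family and
\begin{equation}\label{add}
\sigma(x)=\sigma(0)+\sum_j\sigma_j(x_j).
\end{equation}

The variable $\sigma(x)$ is uniform on $G$ and independent of $\mathcal B$. So we can write
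\[
\E[f\mid\mathcal B,\sigma]=F_x(\sigma(x)),
\]
where $F_x:G\to[0,1]$ has Fourier coefficients $u_P(x)$, $P\in\Gamma$. Let $J_0$ be the countable set of directions that influence some $u_P$, $P\in\Gamma$. Let $\mathfrak S$ consist of the multisets $\{\sigma_j(a):a\in I_n\}$ with $j\notin J_0$.

\begin{lemma}\label{model}
\begin{enumerate}
\item Condition~\eqref{gen} holds, and almost every $F_x$ is a tiling function.
\item If $P\in\Gamma$ has infinite order, then $u_{P^r}=0$ for some $0<r<n$.
\item For almost every diagonal, $F_{x^1},\dots,F_{x^n}$ are blocked.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If~\eqref{gen} fails, then some $P\ne1$ of finite order has $p_j$ constant for all $j\notin J_0$. The directions with nonconstant $p_j$ form a countable internal set, which is finite. So $P\in\mathcal P_0$, a contradiction.

Polystochasticity means that $\E_jf=1/n$. Hence for $P\ne1$ we have
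\[
\E_j(p_ju_P)=\tfrac1n\E[p_j\bar P\mid\mathcal B]=0.
\]
For $j\notin J_0$ this gives $\sum_aP(\sigma_j(a))=0$ whenever $u_P\ne0$. Also $u_1=\E_ju_1=1/n$. These are the Fourier conditions for a tiling function.

2. We first show that $\sum_j|\E p_j|^2$ is finite if $P\ne1$ and $u_P\ne0$. Suppose that it is infinite, and let $q$ be a polynomial. Split the directions into $M$ internal parts, each with an infinite sum. For one part $R$ we have $\|q-\E_Rq\|_2^2\le\|q\|_2^2\deg q/M$. The function $A-1/n$ is fixed by the projection $\prod_{j\in R}(1-\E_j)$, so
\[
|\langle A-1/n,\,P\,\E_Rq\rangle|\le\|q\|_2\prod_{j\in R}(1-|\E p_j|^2)^{1/2}\approx0.
\]
Letting $M\to\infty$ gives $\langle f,Pq\rangle=0$. Thus $u_P=0$, as required.

Now suppose that $u_{P^r}\ne0$ for all $0<r<n$. Then the numbers $\eta_j=\max_{0<r<n}|\E p_j^r|$ have a finite sum of squares. By Newton's identities, the coefficients of $z,\dots,z^{n-1}$ in $\prod_a(z-p_j(a))$ are $O(\eta_j)$. So $p_j^n$ is within $O(\eta_j)$ of a constant. Therefore $P^n\in\mathcal P_0\cap\Gamma=\{1\}$, a contradiction.

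3. The bounded function $f-F_x(\sigma(x))$ is orthogonal to every product of a member of $\mathcal P$ and a polynomial. By Theorem~\ref{inv}, we may replace each factor in~\eqref{zero} by $F_{x^i}(\sigma(x^i))$.

Let $P_1,\dots,P_n\in\Gamma$ be not all equal, say $P_1\ne P_2$. Then $\prod_iP_i(x^i)$ is a product function of $d$ independent permutations. Exchanging the first two values of a permutation shows that its sum of variances is at least a constant times $v(P_1/P_2)$, which is infinite. So it is orthogonal to products of bounded stable functions of the rows. Hence, given all the stable functions of the rows, $(\sigma(x^i))_i$ is uniform on the tuples with sum $t$. We conclude that $(F_{x^1}*\dots*F_{x^n})(t)=0$ almost surely.

The indicator of an arc of length $1/n$ has nonzero Fourier coefficients at $1,\dots,n-1$. So part 2 excludes the second alternative of Proposition~\ref{compact}.
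\end{proof}

\section{Elimination of diffuse dependence}\label{sec-dif}

We begin with two lemmas on diffuse sets. The first is a discrete form of the known fact that a Sobolev function on Wiener space cannot be a nontrivial indicator~\cite{SS}.

\begin{lemma}\label{wall}
Given finitely many diffuse sets and $\eta>0$, there is an internal set $R$ of directions such that each given set $W$ has the following properties. The diffuse function $M_W=\E_R1_W$ satisfies $\|M_W-1_W\|_2<\eta$. Moreover, if $0<\Pr(W)<1$, then $\Pr(1/3<M_W<2/3)>0$.
\end{lemma}

\begin{proof}
Put each direction in $R$ independently with probability $\rho$. By stability, the expectation of $\|M_W-1_W\|_2^2$ tends to zero with $\rho$. The expected sum of influences of an internal version of $M_W$ is at most $\max_ll(1-\rho)^l\le1/\rho$. So we can choose $R$ such that, for all the given sets, the distances are as small as we wish and the sums of influences are finite.

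Suppose that $0<\Pr(W)<1$ but $\Pr(1/3<M_W<2/3)=0$. The indicator of $\{M_W>1/2\}$ is diffuse, and it is nonconstant when the distance is small. Composing $M_W$ with a Lipschitz cutoff gives an internal version $g$ of this indicator with a finite sum of influences. It takes only the values $0$ and $1$ outside an internal set $Z$ of infinitesimal measure.

Let $q=g^{\le D}$, and let $\Delta_j$ denote the increment when coordinate $j$ is resampled. Then
\[
\Var q\le\sum_j\Inf_jq=\frac12\sum_j\E\,\Delta_jg\,\Delta_jq.
\]
By hypercontractivity, $\sum_j|\Delta_jq|^2$ has finite $L^2$ norm. So, by the Cauchy--Schwarz inequality, the increments with an endpoint in $Z$ contribute an infinitesimal amount. For the other increments $|\Delta_jg|\in\{0,1\}$, and H\"older's inequality bounds their contribution by
\[
\Big(\sum_j\E|\Delta_jg|^2\Big)^{3/4}\Big(C\sum_j(\Inf_jq)^2\Big)^{1/4}\approx0.
\]
Thus every truncation of $g$ is constant, a contradiction.
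\end{proof}

Choose an internal set $J_1\supseteq J_0$ such that every $\E[u_P\mid x_{J_1}]$, $P\in\Gamma$, is measurable with respect to the countably many coordinates in $J_0$. Such a set exists by saturation. Namely, for each truncation $q$ of each $u_P$ and each $l$, fix a finite $J(q,l)\subseteq J_0$ outside which the influences of $q$ on $J_0$ sum to less than $1/l$. Require that $J_1$ contain each $j\in J_0$ and that $\sum_{j\in J_1\setminus J(q,l)}\Inf_jq<1/l$. Any finite number of these conditions is satisfied by a finite set. Let $T$ be the complement of $J_1$.

\begin{lemma}\label{harm}
Let $K$ be balanced of index $n$, let $\delta$ generate $H=G/K$, and let $b\in H$. Put
\[
W=\{x:B^K(F_x)=\{b\}\},\qquad V=\{x:B^K(F_x)\not\subseteq\{b,b+\delta\}\}.
\]
For an internal $R\subseteq T$ and almost every choice $z$ of the coordinates outside $R$, we have $\Var(1_W\mid z)\le(n-1)\Pr(V\mid z)$.
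\end{lemma}

\begin{proof}
In each direction $j\in R$, identify $I_n$ with $H$ by $\sigma_j$, and expand functions in the characters of $H^R$. For a character $\psi\ne1$ of $H$, say that a stable function \emph{avoids} $\psi$ if it is orthogonal to every polynomial composed of characters having $\psi$ in at least one direction.

Let $\chi\ne1$ be a character of $H$, regarded as a member of $\Gamma$. Since $A-1/n$ has zero line sums, $(A-1/n)\bar\chi$ has no component with $\bar\chi$ in any direction of $R$. Its truncations converge to $u_\chi$. So almost every restriction of $u_\chi$ avoids $\bar\chi$, and it is diffuse by (S3).

The bounded diffuse functions avoiding $\psi$ are closed under multiplication. To see this, take diffuse polynomials $q,q'$ with no components containing $\psi$. The part of $qq'$ having $\psi$ in direction $j$ comes only from $(q-\E_jq)(q'-\E_jq')$. The squared norms of these parts sum to at most $C\sum_j\Inf_jq\,\Inf_jq'\approx0$. A product of bounded diffuse functions avoiding $\psi$ is an $L^{4/3}$ limit of such products: choose $q$ first, and then $q'$. Since polynomials lie in $L^4$, orthogonality to them passes to the limit.

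Let $W_\chi=\{x:B^K(F_x)\subseteq b+\ker\chi\}$. We have $nu_\chi=\sum_{h\in H}F_x^K(h)\bar\chi(h)$, and $F_x^K$ has sum $1$. So $1_{W_\chi}$ is the limit of the powers of $(1+n\chi(b)u_\chi)/2$, and its restriction avoids $\bar\chi$. Since $\chi(\delta)\ne1$, we have $W\subseteq W_\chi\subseteq W\cup V$. Thus the components of the restriction of $1_W$ that contain $\bar\chi$ have total squared norm at most $\Pr(V\mid z)$. Summing over the $n-1$ characters $\chi$ proves the lemma.
\end{proof}

A \emph{free tuple} $(x^1,\dots,x^n)$ is a random diagonal in the directions $J_1$, while its rows are independent and uniform in the directions $T$.

\begin{proposition}\label{free}
For almost every free tuple, $F_{x^1},\dots,F_{x^n}$ are blocked.
\end{proposition}

\begin{proof}
Fix a typical diagonal in the directions $J_1$. By (S3), the events determined by $F_{x^i}$ become diffuse subsets of $I_n^T$. Almost every diagonal of $I_n^T$ is blocked, by Lemma~\ref{model}. Suppose that independent rows are unblocked with positive probability.

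\emph{Step 1: finitely many states.} The group $G$ has countably many open subgroups. By Lemma~\ref{few}, there is a diffuse set $W_1$ such that unblocked tuples with $x^1\in W_1$ have positive probability, and on which both the open subgroup $K_*=\bigcap\mathcal K(F_{x^1})$ and the set $U_1=B^{K_*}(F_{x^1})$ are constant. We now work in the finite group $L=G/K_*$. By Lemma~\ref{few} and Proposition~\ref{finite}, a tuple with $x^1\in W_1$ is blocked if and only if $t\notin\sum_iB^{K_*}(F_{x^i})$.

A \emph{state} of row $i$ is a value that $B^{K_*}(F_{x^i})$ takes with positive probability. Each row has at most $Q=2^{|L|}$ states. By assumption, there are states $C_2,\dots,C_n$ with
\[
t\in U_1+C_2+\dots+C_n.
\]

Put $c=1/(12nQ)$, and take $\kappa=\kappa(c/2)$ from Theorem~\ref{hit}. Apply Lemma~\ref{wall} to $W_1$ and to all events determined by the state of one row. We take $\eta$ so small that $M_{W_1}>1-\kappa$ with positive probability, and each state has conditional probability at least $c$ with positive probability. Here the conditioning is on $z\in I_n^{T\setminus R}$.

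For $i\ge2$, let $U_i(z)$ be the union of those states of row $i$ that have conditional probability at least $c$. Call a value of $U_i(z)$ \emph{admissible} if it is taken with positive probability. An admissible set is the support of a tiling function, and every state lies in an admissible set.

\begin{claim}\label{realize}
Let $l\ne1$, and let $U_i$ be admissible for all $i\ne1,l$. Then row $l$ has a state $C$ with $t\notin C+\sum_{i\ne l}U_i$.
\end{claim}

Apply Theorem~\ref{hit} to the rows $i\ne l$ in the directions $T\setminus R$. With positive probability, a diagonal $(z^i)$ satisfies $M_{W_1}(z^1)>1-\kappa$ and $U_i(z^i)=U_i$ for $i\ne1,l$. Fix a typical such diagonal, and let $C$ be the most probable state of row $l$ given $z^l$.

For each $i\ne1,l$, choose any of the states that form $U_i(z^i)$. Apply (S3) and Theorem~\ref{hit} again, now to the rows $i\ne1$ in the directions $R$. The chosen states and $C$ occur together with probability at least $\kappa$. So with positive probability we also have $x^1\in W_1$. These diagonals are almost surely blocked, and the claim follows.

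\emph{Step 2: enlarging the states.} We choose admissible sets $U_2,\dots,U_{n-1}$ in turn. Write $X_r=U_1+\dots+U_r$ and $K_r=\Stab X_r$. We maintain the condition $t\in X_r+C_{r+1}+\dots+C_n$.

Suppose that $X_{r-1}$ is defined. If all states of row $r$ had the same image modulo $K_{r-1}$, we would contradict Claim~\ref{realize} with $l=r$ and admissible $U_i\supseteq C_i$ for $i>r$. So the event $W$ that the state has the same image as $C_r$ is nontrivial. Let $U_r$ be a value that $U_r(z)$ takes with positive probability on $\{1/3<M_W<2/3\}$. It contains a state from $W$ and a state from outside $W$. Hence the condition on $t$ is preserved, and
\begin{equation}\label{grow}
U_r+K_{r-1}\text{ contains at least two cosets of }K_{r-1}\text{ and has density greater than }1/n.
\end{equation}

At the end, Claim~\ref{realize} gives a state $U_n$ with $t\notin X_{n-1}+U_n$. Let $K$ be the stabilizer of this sum, and put $H=L/K$. Then $K_1\le\dots\le K_{n-1}\le K$ and $|H|>1$. By Proposition~\ref{finite}, $K$ is balanced, so $n=\ell|H|$ for an integer $\ell$. For the images $\bar U_i$ in $H$, Kneser's theorem gives
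\begin{equation}\label{budget}
\sum_{i=1}^n(|\bar U_i|-1)\le|H|-2.
\end{equation}

\emph{Step 3: counting.} Let $i_1<\dots<i_w$ be the indices $i<n$ with $|\bar U_i|=1$, and put
\[
Y_s=U_{i_1}+\dots+U_{i_s}+K_{i_s}.
\]
This set is a summand of $X_{i_s}$, so its stabilizer is $K_{i_s}$. We show by induction that its density is at least $s/n$. This is clear for $s=1$.

For $s>1$, the set $Y_{s-1}+K_{i_s-1}$ has stabilizer $K_{i_s-1}$, so~\eqref{grow} gives $|Y_s|>|Y_{s-1}|$. If the index $N'$ of $K_{i_s}$ divides $n$, then the density of $Y_s$ is a multiple of $1/n$, and the bound follows. Otherwise we apply Lemma~\ref{small} and~\eqref{grow} in $L/K_{i_s}$. The images of $U_{i_2},\dots,U_{i_s}$ have at least $N'/n+1$ elements each, and the image of $U_{i_1}$ has at least $N'/n$. Kneser's theorem gives the bound again.

Since $Y_w$ lies in one coset of $K$, we get $w\le\ell$. By~\eqref{budget}, $n-1-w\le|H|-2$. Together these give $(\ell-1)(|H|-1)\le0$. So $|H|=n$ and $w=1$. By~\eqref{grow}, $i_1=1$. Thus $U_1$ is a whole coset of $K$, all $K_r$ equal $K$, and $\bar U_2,\dots,\bar U_{n-1}$ have two elements each.

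The sum of these $n-2$ sets is aperiodic, so it has exactly $n-1$ elements. By Kneser's theorem, any two of them have a sum of size $3$. So they have the same difference $\delta$ up to sign, and $\delta$ generates $H$.

Write $\bar U_2=\{b,b+\delta\}$, and take a typical $z$ from the event used to choose $U_2$. Given $z$, the states of row $2$ whose images are not contained in $\bar U_2$ have total probability at most $Qc=1/(12n)$. The image $\bar C_2$ has probability between $1/3$ and $2/3$. Hence one of the images $\{b\}$ and $\{b+\delta\}$ has probability between $1/8$ and $2/3$. Its indicator has variance at least $7/64>1/12$, contrary to Lemma~\ref{harm}.
\end{proof}

\section{Matrices with small permanent}\label{sec-fin}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails for some $\varepsilon$. Take counterexamples with $k\to\infty$ and $\gamma\to0$, and form their limit as in Section~\ref{sec-red}.

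Put $F^*_x=\E[F_x\mid x_{J_1}]$. This is a tiling function that depends only on the coordinates in $J_0$. By Proposition~\ref{free}, the convolution along almost every free tuple vanishes at $t$. Averaging over the independent parts of the rows gives $(F^*_{x^1}*\dots*F^*_{x^n})(t)=0$ for almost every diagonal. By Proposition~\ref{compact} and Lemma~\ref{model}(2), these functions are almost surely blocked. The definitions of $F$ and $F^*$ also show that, for every open $K$,
\begin{equation}\label{supp}
f(x)=0\quad\text{for almost all }x\text{ with }\sigma(x)+K\notin B^K(F^*_x).
\end{equation}

Let $\eta>0$. By Lemma~\ref{few}, there is a finite family $\mathcal K_0$ of balanced subgroups that contains $\mathcal K(F^*_x)$ with probability at least $1-\eta$. For such $x$, call $(B^K(F^*_x))_{K\in\mathcal K_0}$ the \emph{type} of $x$. By martingale convergence, there is a finite $J\subseteq J_0$ such that, with probability at least $1-2\eta$, the point $x$ has the most frequent type of its plane $A^{x_J}$. We include in $J$ all directions $j$ in which $\sigma_j$ is unbalanced modulo some $K\in\mathcal K_0$. They form an internal subset of $J_0$, so there are finitely many of them.

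Call a plane $A^y$, $y\in I_n^J$, \emph{regular} if one type $(B_y^K)_K$ has probability greater than $1-1/n$ in it. Irregular planes have total measure at most $2n\eta$, and we delete them. In a regular plane, we delete the entries $x$ with $\sigma(x)+K\notin B_y^K$ for some $K\in\mathcal K_0$. The deleted set is internal. By~\eqref{supp}, the integral of $f$ over it is at most $(2n+2)\eta$. For small $\eta$, the deleted weight is less than $\varepsilon n^{d-1}$.

Consider $n$ diagonally located regular planes. With positive probability, each row of a random diagonal through them has the type of its plane. By Lemma~\ref{few}, $t+K\notin\sum_iB^K_{y^i}$ for some $K\in\mathcal K_0$. In $H=G/K$, formula~\eqref{add} gives
\[
t=n\sigma(0)+\sum_{i=1}^n\sum_{j\in J}\sigma_j(y^i_j)+(d-|J|)s_H.
\]
So the maps $\sigma_j$, $j\notin J$, give a sum obstruction. The resulting matrix is therefore $J$-obstructed. By \L o\'s's theorem, such a deletion, with the same finite value of $|J|$, exists for infinitely many of our counterexamples. This is a contradiction.
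\end{proof}

The parity condition of Conjecture~\ref{conj} enters through the following lemma.

\begin{lemma}\label{planes}
Let $n$ be odd or $d$ even, and let $J\subseteq J'$, where $|J'|$ is even and positive. Suppose that every plane of $A$ with free directions $J'$ is a nonnegative combination of indicators of its diagonals. Then making $A$ $J$-obstructed requires deleting at least $1/n$ of its weight.
\end{lemma}

\begin{proof}
Let $\alpha^1,\dots,\alpha^n$ be a diagonal from one of these combinations. Its elements lie in diagonally located planes $A^y$, $y\in I_n^J$. For any balanced maps $\sigma_j$ to a group $H$,
\[
\sum_{i=1}^n\sum_{j\notin J}\sigma_j(\alpha^i_j)=(|J'|-|J|)s_H=(d-|J|)s_H,
\]
because $nH=0$ and $(d-|J'|)s_H=0$. So one of the entries $\alpha^i$ must be deleted. Summing over the diagonals with their coefficients gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
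1. Otherwise we obtain a limit matrix as in Section~\ref{sec-red} in which all directions outside a two-element set $J'$ have infinite orbits. We show that the lift $\Gamma$ can be chosen so that $J_0\subseteq J'$. The proof of Theorem~\ref{main} then gives $J\subseteq J'$ for every $\varepsilon$. This contradicts Lemma~\ref{planes}, whose hypothesis holds by the Birkhoff theorem.

Start with any lift, and let $j\in J_0\setminus J'$. The orbit of $j$ is internal and infinite, hence uncountable. So there are a symmetry $\phi$, a direction $j'\notin J_0$ and a permutation $\pi$ with $(\phi x)_{j'}=\pi(x_j)$. Composition with $\phi$ permutes the classes of $\mathcal P/\mathcal P_0$ with $u_P\ne0$. It therefore defines an automorphism $P\mapsto P'$ of $\Gamma$ such that $Pu_P=(P'u_{P'})\circ\phi$. Define $\tau_j:I_n\to G$ by
\[
P(\tau_j(a))=P'(\sigma_{j'}(\pi a))\,\overline{P(\sigma_j(a))}.
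\]
Since $u_{P'}$ does not depend on coordinate $j'$, the function $u_P$ is the product of $P(\tau_j(x_j))$ and a function independent of $x_j$.

If $\sum_j\Var(P\circ\tau_j)$ diverges, then $u_P$ is orthogonal to all polynomials and so vanishes. Hence the series converges for the generators of $\Gamma$, and thus for all $P\in\Gamma$. List $J_0\setminus J'$ as $j_1,j_2,\dots$. If this list is infinite, extend it by saturation to an internal list of distinct directions, and use the nonstandard extension of the sequence $(\tau_{j_l})_l$. The map
\[
P\mapsto P\cdot\prod_lP(\tau_{j_l}(x_{j_l}))
\]
is a homomorphism. The added product lies in $\mathcal P_0$, and its factors with infinite $l$ have infinitesimal variance. So the image is another lift, and for this lift $J_0\subseteq J'$.

2. Suppose that the permanent is small, and apply Theorem~\ref{main} with $\varepsilon<1/n$. Extend $J$ to a nonempty set $J'$ of even size. We verify the hypothesis of Lemma~\ref{planes}.

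The composition is described by a tree whose leaves are the directions and whose inner vertices have degree $3$. Elements of $\supp A$ correspond to labellings of the edges that satisfy a latin square relation at each inner vertex. Consider the edges that separate an odd number of the leaves in $J'$ from the others. An inner vertex meets zero or two of them, so they form disjoint paths that pair up $J'$. Fix the labels of all other edges, consistently with the relations off the paths. Each path then imposes a bijection between the values at its ends. So the support of each plane with free directions $J'$ is partitioned into products of graphs of permutations. Each such product splits into diagonals by cyclic shifts, as required.

3. Suppose that the permanent is small, and apply Theorem~\ref{main} with $\varepsilon=\eta/(2n)$. By averaging, there are $n$ diagonally located planes each of which loses less than a fraction $\eta$ of its weight. The sets $B_i$ of their sum obstruction are nonempty. Factor $H$ by the stabilizer of $\sum_iB_i$. The quotient is nontrivial and has order at most $n$, so by Kneser's theorem some $B_i$ becomes a single element. The corresponding plane contradicts the assumption.
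\end{proof}

\end{document}
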